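# Exact parametric transmission correlations in chaotic systems: any number of channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transmission autocorrelation function of a chaotic cavity, as a function of energy and of an external parameter $X$, has a simple known form when the number $N$ of open channels is large. We calculate it for every $N$ in the circular random matrix model with ideal leads. For broken time reversal symmetry it is expressed by two double integrals with elementary integrands, and we also obtain the full joint distribution of the two scattering matrices. The correlator contains a term $|\delta X|^{N+1}$, with an extra logarithm for odd $N$. This establishes, in this model, the nonanalytic behavior suggested by Gossiaux, Pluhař and Weidenmüller. With time reversal symmetry we close the unitarity relations of Vallejos and Lewenkopf exactly, and obtain an integral formula for the correlator and its tail at large $\delta X$.

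## I. Introduction

The conductance of an open chaotic quantum dot fluctuates when the energy $E$ or an external parameter $X$, such as a magnetic field or the shape of the dot, is varied. For two leads with $N_1$ and $N_2$ channels, and $N=N_1+N_2$, the transmission and its autocorrelation function are

$$
T=\sum_{a=1}^{N_1}\sum_{b=N_1+1}^{N}\sigma_{ab},\qquad \sigma_{ab}=|S_{ab}|^2,\qquad (T,T')=\langle TT'\rangle-\langle T\rangle\langle T'\rangle . \tag{1}
$$

Primed quantities are taken at $(E+\varepsilon,X+\delta X)$.

Vallejos and Lewenkopf [1] combined the semiclassical diagonal approximation with relations that follow from unitarity. For $N_1=N_2\gg1$ they found

$$
(T,T')=\frac1{8\beta}\,\frac1{[1+(\delta X/X_c)^2]^2+(\varepsilon/\Gamma)^2}+O(1/N). \tag{2}
$$

Here $\beta=2$ for broken time reversal symmetry (BTRS), where Eq. (2) agrees with earlier results [2], and $\beta=1$ when the symmetry is present (TRS). In the TRS case their relations had too many unknowns and could be solved only to leading order.

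The inclusion of correlated orbits has since produced systematic expansions in $1/N$ [3], a theory valid in the classical limit [4], agreement with random matrix theory to all orders at a single energy [5], and power series for energy dependent correlators [6]. Exact results at finite $N$ include the variance of $T$ [7], the two-point function of $S$-matrix elements [8,9], and the statistics of derivatives of $S$ and $T$ [10,11]. Models in which $S$ itself diffuses are solvable [12], but they do not reproduce Eq. (2).

The correlator (1) is a four-point function. The closest work on it is by Gossiaux, Pluhař and Weidenmüller [13], who stressed that experiments involve few channels. They calculated the leading terms at small $\delta X$ for any $N$ and gave evidence of nonanalytic behavior at $\delta X=0$. We know of no exact expression at finite $N$ and finite $\delta X$.

This paper provides one for each symmetry class. Put $\omega=N\varepsilon/\Gamma$ and $t=N(\delta X/X_c)^2$. In the BTRS case the result is

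$$
\boxed{\;(T,T')=\frac{N_1^2N_2^2}{N^2(N^2-1)^2}\,\Big(|\mathcal A|^2-|\mathcal D|^2\Big)\;} \tag{3}
$$

where $\mathcal A=\langle\operatorname{Tr}S^\dagger S'\rangle$ and $\mathcal D=\langle\det S^\dagger S'\rangle$ are given by

$$
\begin{pmatrix}\mathcal A\\ \mathcal D\end{pmatrix}
=N^2\int_0^\infty\! dx\int_0^1\! dy\,
\begin{pmatrix}(1-y)^{N-1}\\ y^{N-1}\end{pmatrix}
\frac{e^{\,i\omega(x+y)-t[x(1+x)+y(1-y)]}}{(1+x)^{N+1}(x+y)} . \tag{4}
$$

The TRS result is Eq. (34). Section II reduces all correlators between two points $(E,X)$ to sums with explicit positive weights, and Section III evaluates these sums.

## II. The random matrix approach

One step of the motion in the closed cavity is described by an $n\times n$ matrix $U$ from Dyson's circular ensemble $\mathcal C_n$. It is unitary, and also symmetric if $\beta=1$. We write $\theta=\beta/2$. Opening the first $N\ge2$ states to ideal leads gives the scattering matrix [14]

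$$
S(U)=U_{11}+U_{12}(1-U_{22})^{-1}U_{21}\in\mathcal C_N , \tag{5}
$$

where $U_{11}$ is the upper left $N\times N$ block.

An energy change multiplies $U$ by a phase. A change of $X$ within the symmetry class is modelled by Dyson's Brownian motion $U_s$ [15]. Its steps are $U\to e^{i\,dH}U$ for $\beta=2$ and $U\to e^{i\,dH/2}Ue^{i\,dH^T/2}$ for $\beta=1$, where $dH$ is Hermitian and Gaussian with $\langle dH_{ij}dH_{kl}\rangle=2\delta_{il}\delta_{jk}\,ds$. We compare

$$
S=S(U_0),\qquad S'=S(e^{i\omega/n}U_s),\qquad s=\frac{t}{\theta n^2}, \tag{6}
$$

and let $n\to\infty$ at fixed $N,\omega,t$. In terms of the mean spacing $\Delta$ and the levels $E_j$ of the closed cavity,

$$
\omega=\frac{2\pi\varepsilon}{\Delta},\qquad t=\beta\pi^2\,\frac{\langle(\partial E_j/\partial X)^2\rangle}{\Delta^2}\,\delta X^2 . \tag{7}
$$

We need some standard harmonic analysis [16]. Let $\mathcal G_n$ be the group of maps $U\mapsto VUV'$ for $\beta=2$, or $U\mapsto VUV^T$ for $\beta=1$, with $V,V'$ unitary. Then $L^2(\mathcal C_n)$ splits into inequivalent irreducible spaces $\mathcal H_\lambda$, labelled by integers $\lambda_1\ge\dots\ge\lambda_n$. We denote the projectors by $\Pi_\lambda$. If $D_\lambda$ is the Weyl dimension of the $U(n)$ representation $\lambda$, then $d_\lambda=\dim\mathcal H_\lambda$ equals $D_\lambda^2$ for $\beta=2$ and $D_{2\lambda}$ for $\beta=1$.

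Each $\mathcal H_\lambda$ contains one function $\Phi_\lambda$ that depends only on the eigenvalues of $U$ and has $\Phi_\lambda(1)=1$. It is a normalized Jack polynomial, and $\|\Phi_\lambda\|^2=1/d_\lambda$. The positive and negative entries of $\lambda$ define two Young diagrams $\lambda^+$ and $\lambda^-$.

Averaging over the passage from $U_0$ to $e^{i\omega/n}U_s$ multiplies every function in $\mathcal H_\lambda$ by

$$
e_\lambda=\exp\Big[\frac{i\omega}{n}\sum_j\lambda_j-\frac{t}{\theta n^2}\sum_j\lambda_j\big(\lambda_j+\theta(n+1-2j)\big)\Big]. \tag{8}
$$

The second sum is the eigenvalue of the Casimir operator.

The map (5) commutes with the subgroup $\mathcal G_N\subset\mathcal G_n$ that acts on the channels. Hence $S$ has the circular distribution, and $Jh=h(S(U))$ is an isometry from $L^2(\mathcal C_N)$ into $L^2(\mathcal C_n)$. By Schur's lemma, $J^\dagger\Pi_\lambda J$ acts on each $\mathcal H_\mu\subset L^2(\mathcal C_N)$ as a number $P(\mu,\lambda)\ge0$, and $\sum_\lambda P(\mu,\lambda)=1$. For $h_1,h_2\in\mathcal H_\mu$ we therefore have

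$$
\big\langle\overline{h_1(S)}\,h_2(S')\big\rangle=\rho_\mu\,\big\langle\overline{h_1(S)}\,h_2(S)\big\rangle,\qquad
\rho_\mu=\sum_\lambda P(\mu,\lambda)\,e_\lambda . \tag{9}
$$

To find the weights we borrow a construction of Neretin and Olshanski from the representation theory of $U(\infty)$ [17]. For $0<z<1/2$ define

$$
f_n(U)=|\det(1-U)|^{2z},\qquad J_zh=|\det(1-U_{22})|^{2z}\,h(S(U)).
$$

The operator $J_z$ is bounded, commutes with $\mathcal G_N$, and tends strongly to $J$ as $z\to0$. Thus $J_z^\dagger\Pi_\lambda J_z$ acts on $\mathcal H_\mu$ as a number $P_z(\mu,\lambda)$ that tends to $P(\mu,\lambda)$. The identity $\det(1-U)=\det(1-U_{22})\det(1-S)$ gives $J_zf_N=f_n$. Also, $\Pi_\lambda f_n=d_\lambda k_n(\lambda)\Phi_\lambda$ with $k_n(\lambda)=\langle f_n\overline{\Phi_\lambda}\rangle$.

Let $E_\mu$ project onto the part of $L^2(\mathcal C_n)$ that transforms under $\mathcal G_N$ like $\mathcal H_\mu$. Taking squared norms in $\Pi_\lambda J_z\Pi_\mu f_N=E_\mu\Pi_\lambda f_n$ gives

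$$
P_z(\mu,\lambda)\,d_\mu\,|k_N(\mu)|^2=d_\lambda^2\,|k_n(\lambda)|^2\,\|E_\mu\Phi_\lambda\|^2 .
$$

A vector $v$ of type $\nu$ that is fixed by the stabilizer of the identity matrix satisfies $(gv,v)=\|v\|^2\Phi_\nu(g\cdot1)$. Applying this to $\Phi_\lambda$ and to each $E_\mu\Phi_\lambda$, with $g\in\mathcal G_N$, we find

$$
\Phi_\lambda(S\oplus1)=\sum_\mu\Lambda(\lambda,\mu)\,\Phi_\mu(S),\qquad \Lambda(\lambda,\mu)=d_\lambda\|E_\mu\Phi_\lambda\|^2 . \tag{10}
$$

These branching coefficients are nonnegative and sum to one. They vanish unless $\mu^\pm\subset\lambda^\pm$. Consequently

$$
P_z(\mu,\lambda)=\frac{d_\lambda}{d_\mu}\left|\frac{k_n(\lambda)}{k_N(\mu)}\right|^2\Lambda(\lambda,\mu). \tag{11}
$$

The remaining ingredient is Kadell's integral in its circular form [18],

$$
k_n(\lambda)=\prod_{j=1}^n\frac{(-1)^{\lambda_j}\,\Gamma(2z+1+\theta(j-1))\,\Gamma(1+\theta(j-1))}{\Gamma(z+1+\theta(n-j)+\lambda_j)\,\Gamma(z+1+\theta(j-1)-\lambda_j)} . \tag{12}
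$$

As $z\to0$ we have $k_n(0)\to1$. Each nonempty diagram $\nu=\lambda^\pm$ contributes to $k_n(\lambda)/k_n(0)$ a factor $-z\,\xi_n(\nu)+O(z^2)$, where

$$
\xi_n(\nu)=\frac{\prod_{(i,j)\in\nu,\ (i,j)\ne(1,1)}\,[\,j-1-\theta(i-1)\,]}{\prod_{(i,j)\in\nu}\,[\,j+\theta(n-i)\,]} . \tag{13}
$$

This vanishes unless $\nu$ is a hook ($\beta=2$) or fits into two rows and one column ($\beta=1$). Only these thin diagrams survive in the sums below. Such degenerations at integer parameter are known in representation theory [19].

## III. Closing the unitarity relations

Let $\ast$ denote the label $(1,0,\dots,0,-1)$. Every fluctuation $\sigma_{ab}-\langle\sigma_{ab}\rangle$ lies in the single space $\mathcal H_\ast$.

For $\beta=2$ this holds because $\mathbb C^N\otimes\overline{\mathbb C^N}$ is the sum of the adjoint and trivial representations. For $\beta=1$ the product $S\otimes\bar S$ transforms under $\mathrm{Sym}^2\otimes\overline{\mathrm{Sym}^2}$, whose highest weights are $(2,0,\dots,0,-2)$, $(1,0,\dots,0,-1)$ and $0$. The middle one cannot occur, since only even weights $2\mu$ appear in $L^2(\mathcal C_N)$.

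With $\rho\equiv\rho_\ast$, Eq. (9) gives for all channel indices

$$
(\sigma_{ab},\sigma'_{cd})=\rho\,(\sigma_{ab},\sigma_{cd}),\qquad (T,T')=\rho\operatorname{var}T . \tag{14}
$$

The variances are known [7]:

$$
\operatorname{var}T\big|_{\beta=2}=\frac{N_1^2N_2^2}{N^2(N^2-1)},\qquad
\operatorname{var}T\big|_{\beta=1}=\frac{2N_1N_2(N_1+1)(N_2+1)}{N(N+1)^2(N+3)} . \tag{15}
$$

Equation (14) supplies the relations missing from the TRS system of Ref. [1]. For $a\neq b$, $\operatorname{var}\sigma_{ab}$ is Eq. (15) with one channel in each of two leads and the remaining channels unobserved. For $\beta=1$ it equals $2/[N(N+3)]-1/(N+1)^2$, so that

$$
(T,T')=\frac{2N_1N_2(N_1+1)(N_2+1)}{N^2+N+2}\,(\sigma_{ab},\sigma'_{ab}). \tag{16}
$$

This is exact. For $N_1=N_2\gg1$ the prefactor becomes the value $N_1^2/2$ found in Ref. [1]. It remains to calculate $\rho$.

### A. Systems with broken time reversal symmetry

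Put $W=S^\dagger S'$ and let $s_\mu$ be the character of the representation $\mu$. Summing Eq. (9) over the matrix elements of that representation gives

$$
R_\mu\equiv\langle s_\mu(W)\rangle=D_\mu\rho_\mu .
$$

In particular, $(N^2-1)\rho=\langle|\operatorname{Tr}W|^2\rangle-1$. We first compute $R_\mu$ for hooks and then show that these determine all the others.

Let $L=n-N$. The branching rule reads $\Lambda=D_\mu\,s_{\lambda/\mu}(1^L)/D_\lambda$, where $s_{\lambda/\mu}(1^L)$ counts the interlacing chains from $\mu$ to $\lambda$. Thus

$$
D_\mu P_z(\mu,\lambda)=D_\lambda\,s_{\lambda/\mu}(1^L)\,\frac{k_n(\lambda)^2}{k_N(\mu)^2}. \tag{17}
$$

Take the hook $\mu=(p+1,1^q)$, with $0\le q\le N-1$. By Eq. (13), only hooks $\lambda=(A+1,1^B)$ survive as $z\to0$. For these,

$$
D_\lambda=\frac{(n+A)!}{(n-B-1)!\,A!\,B!\,(A+B+1)},\qquad D_\lambda|\xi_n(\lambda)|=\frac1{A+B+1},
$$

and $s_{\lambda/\mu}(1^L)=\binom{L+A-p-1}{A-p}\binom{L}{B-q}$. Therefore, for $A\ge p$ and $q\le B\le L+q$,

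$$
P(\mu,\lambda)=\frac{(p+q+1)^2D_\mu\,L}{A+B+1}\;\frac{A!\,(L+A-p-1)!}{(A-p)!\,(n+A)!}\;\frac{B!\,(n-B-1)!}{(B-q)!\,(L-B+q)!} . \tag{18}
$$

Now set $A=nx$ and $B=ny$. Each ratio of factorials consists of a fixed number of linear factors. Hence $n^2P$ converges pointwise and is bounded by a constant times the integrable function $(x+y)^{-1}(1+x)^{-N-1}$. The exponent in Eq. (8) tends to $i\omega(x+y)-tY$, with $Y=x(1+x)+y(1-y)$. By dominated convergence, $R_\mu$ tends to

$$
h_{pq}=\left[\frac{(N+p)!}{p!\,q!\,(N-1-q)!}\right]^2\int_0^\infty\! dx\int_0^1\! dy\,\frac{x^p\,y^q(1-y)^{N-1-q}}{(1+x)^{N+p+1}(x+y)}\,e^{i\omega(x+y)-tY}. \tag{19}
$$

The characters of the hooks $(1)$ and $(1^N)$ are the trace and the determinant. So $h_{00}=\mathcal A$ and $h_{0,N-1}=\mathcal D$, which proves Eq. (4). The first of these is a two-point function of the kind known from Refs. [8,9].

For general $\mu$ we return to finite $n$ and $z>0$. Put $l_j=\lambda_j+n-j$ and $m_k=\mu_k+N-k$. The number of chains is an $n\times n$ determinant with rows labelled by $j$:

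$$
s_{\lambda/\mu}(1^L)=\det\left[\,\binom{l_j-m_k-1}{L-1}\mathbf 1_{l_j>m_k}\ \ (k=1,\dots,N)\ \middle|\ \binom{l_j}{L-1},\dots,\binom{l_j}{0}\right]. \tag{20}
$$

To see this, start from $\det[\delta_{m_k}(\cdot)]$. Summing a determinant over one interlacing step replaces each column by its indefinite sum and appends a column of ones, as one checks by subtracting adjacent rows. Doing this $L$ times gives Eq. (20).

The other factors in Eq. (17) also have a simple form. The dimension $D_\lambda$ is proportional to the Vandermonde determinant of the $l_j$. Up to constants, $k_N(\mu)^{-2}$ is a product of functions of the single variables $m_k$, and $k_n(\lambda)^2e_\lambda=\prod_jw(l_j)$ with $w(l)=O(|l|^{-2n})$.

The Cauchy–Binet formula therefore turns $R^z_\mu=D_\mu\sum_\lambda P_z(\mu,\lambda)e_\lambda$ into an $n\times n$ determinant of absolutely convergent sums. Its $k$th column, for $k\le N$, is a fixed vector function evaluated at $m_k$. The other $L$ columns do not depend on $\mu$, and eliminating them leaves an $N\times N$ determinant. Since $R_0^z\to1$, for small $z$ we can multiply by the inverse of the matrix belonging to $\mu=0$. This gives

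$$
R^z_\mu/R^z_0=\det\big[g_{N-j}(m_k)\big]_{j,k=1}^N,\qquad g_i(m)=\delta_{im}\quad(0\le m\le N-1). \tag{21}
$$

Choosing $\mu$ to be a hook, or the dual of a hook, isolates each remaining entry. So the entries converge as $z\to0$ and then $n\to\infty$. In the limit $R_\mu$ is the determinant (21) with

$$
g_{N-1-q}(N+p)=(-1)^qh_{pq},\qquad g_q(-1-p)=(-1)^q\,\overline{h_{pq}}\qquad(p\ge0). \tag{22}
$$

This is a Giambelli property in the sense of Ref. [20].

For $\mu=\ast$ we have $m=(N,N-2,\dots,1,-1)$. The determinant reduces to $g_{N-1}(N)g_0(-1)-g_0(N)g_{N-1}(-1)$, that is,

$$
\langle|\operatorname{Tr}W|^2\rangle-1=|\mathcal A|^2-|\mathcal D|^2 . \tag{23}
$$

Together with Eqs. (14) and (15), this proves Eq. (3).

We have in fact determined the whole joint distribution of $S$ and $S'$. By $\mathcal G_N$ invariance, $W$ is independent of $S$ and its distribution is invariant under conjugation. For $t>0$, the bound $[x/(1+x)]^p\le e^{-p/(1+x)}$ shows that $h_{pq}$ decays faster than any power of $p$. The eigenvalues $w_j$ of $W$ then have the density

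$$
\frac1{N!}\,\det\big[w_j^{\,i}\big]\,\det\Big[\sum_{m\in\mathbb Z}g_i(m)\,w_j^{-m}\Big],\qquad 0\le i\le N-1,\quad 1\le j\le N, \tag{24}
$$

with respect to the uniform probability measure on the torus. Indeed, by Andréief's identity this density reproduces every $R_\mu$, and these averages determine the distribution.

We now examine the limits of $\rho=(|\mathcal A|^2-|\mathcal D|^2)/(N^2-1)$. Both $\mathcal A/N$ and $\mathcal D$ are averages of $e^{i\omega(x+y)-tY}$ over probability densities.

*Many channels.* Rescaling $x$ and $y$ by $1/N$ gives $\mathcal A/N\to(1+t/N-i\omega/N)^{-1}$ at fixed $t/N$ and $\omega/N$. Since $|\mathcal D|\le1$, Eq. (2) follows.

*Small separations.* For the two densities, elementary integration gives the respective values

$$
\langle Y\rangle=\frac{N^2+1}{N(N^2-1)},\ \ \frac{2N}{N^2-1};\qquad
\operatorname{var}(x+y)=\frac{N^2+1}{N^2(N^2-1)},\ \ \frac{2}{N^2-1}.
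$$

Hence

$$
\rho=1-\frac{\omega^2+2Nt}{N^2-1}+o(\omega^2+t). \tag{25}
$$

This can be checked independently. Let $Q$ be the time delay matrix in units of the Heisenberg time. Perturbation theory gives

$$
N^2-\langle|\operatorname{Tr}W|^2\rangle\simeq\omega^2\big\langle N\operatorname{Tr}Q^2-(\operatorname{Tr}Q)^2\big\rangle+2t\big\langle N(\operatorname{Tr}Q)^2-\operatorname{Tr}Q^2\big\rangle .
$$

The distribution of Ref. [10] has $\langle\operatorname{Tr}Q^2\rangle=2N/(N^2-1)$ and $\langle(\operatorname{Tr}Q)^2\rangle=(N^2+1)/(N^2-1)$, and these values reproduce Eq. (25).

*The singularity at $\delta X=0$.* Take $\omega=0$ and put $\gamma=(N+1)/2$. At large $x$ the two marginal densities behave as $x^{-N-2}$ and $Nx^{-N-2}$, while $Y\simeq x^2$. Subtract from $e^{-tY}$ its Taylor terms of degree less than $\gamma$, and rescale $x$ by $t^{-1/2}$. The remainder in $\mathcal A/N$ is asymptotic to $\frac12\Gamma(-\gamma)t^\gamma$ for noninteger $\gamma$, and to $\frac12(-t)^\gamma\ln(1/t)/\gamma!$ for integer $\gamma$. The remainder in $\mathcal D$ is $N$ times larger.

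In $\rho$ these remainders combine with the factor $2(N^2-N)/(N^2-1)$. So $\rho$ equals a polynomial in $t$ of degree less than $\gamma$, plus

$$
\frac{N}{N+1}\,[1+o(1)]\times
\begin{cases}\Gamma(-\gamma)\,t^{\gamma}, & N\text{ even},\\[2pt] (-t)^\gamma\ln(1/t)/\gamma!, & N\text{ odd}.\end{cases} \tag{26}
$$

The correlator is thus nonanalytic at $\delta X=0$ for every finite $N$, which answers the question of Ref. [13] for this model. For single-mode leads,

$$
(T,T')=\tfrac1{12}\Big[1-\tfrac43\,t+\tfrac{8\sqrt\pi}{9}\,t^{3/2}+o(t^{3/2})\Big].
$$

The order of the singularity grows with $N$, so no expansion in $1/N$ detects it.

*Large $\delta X$.* As $t\to\infty$ at $\omega=0$, the region $x,y=O(1/t)$ gives $\mathcal A\simeq N^2/t$, whereas $\mathcal D=O(t^{-2})$. Hence

$$
\rho\simeq\frac{N^2}{N^2-1}\left(\frac{X_c}{\delta X}\right)^4 . \tag{27}
$$

### B. Systems with time reversal symmetry

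Here we evaluate the sum (9) directly for $\mu=\ast$. Expanding $|\operatorname{Tr}S|^2$ in harmonics, with $\langle|\operatorname{Tr}S|^2\rangle=2N/(N+1)$, gives

$$
\Phi_\ast(S)=\frac{(N+1)|\operatorname{Tr}S|^2-2N}{N(N-1)(N+2)},\qquad d_\ast=\frac{N^2(N-1)(N+3)}{4}.
$$

Both $\lambda^+$ and $\lambda^-$ must be nonempty. Equations (11)–(13) yield

$$
P(\ast,\lambda)=\frac{(N+1)^4}{16}\;M_n(\lambda^+)\,M_n(\lambda^-)\,\chi_n(\lambda)\,\frac{\Lambda(\lambda,\ast)}{d_\ast}, \tag{28}
$$

where $M_n(\nu)=d_\nu\,\xi_n(\nu)^2$ and $\chi_n=d_\lambda/(d_{\lambda^+}d_{\lambda^-})$.

For $\nu=(r_1,r_2,1^B)$ with $r_2\ge1$, the product of the hook lengths of $2\nu$ is

$$
\frac{(2r_1-1)!\,(2r_2-2)!\,B!\,(B+1)!\;\Omega}{2r_1-2r_2+1},\qquad
\Omega=(2r_1+B)(2r_1+B+1)(2r_2+B-1)(2r_2+B).
$$

The numerator of Eq. (13) has modulus $\Gamma(r_1)\Gamma(r_2-\frac12)(B+1)!/(2^{B+1}\sqrt\pi)$. The hook-content formula and the duplication formula for $\Gamma$ then give

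$$
M_n(\nu)=\frac{2\,\Gamma(r_1)\Gamma(r_2-\frac12)}{\Gamma(r_1+\frac12)\Gamma(r_2)}\,\frac{(B+1)(2r_1-2r_2+1)}{\Omega}\prod_{(i,j)\in\nu}\frac{n+2j-i-1}{n+2j-i}. \tag{29}
$$

For a single row of length $r$, the same calculation gives $M_n\le\sqrt\pi\,\Gamma(r)/[r\,\Gamma(r+\frac12)]=O(r^{-3/2})$. Weyl's formula gives

$$
\chi_n=\prod_{i,j}\frac{c_{ij}\,(c_{ij}+2\lambda_i^++2\lambda_j^-)}{(c_{ij}+2\lambda_i^+)(c_{ij}+2\lambda_j^-)}\le1,\qquad c_{ij}=n+1-i-j,
$$

where $i$ and $j$ run over the rows of $\lambda^+$ and $\lambda^-$.

Now set $r_i=nx_i/2$ and $B=ny$ for $\lambda^+$, and use primed variables for $\lambda^-$. The diagrams must fit into $n$ rows, so $y+y'\le1$. There are $n^3/4$ diagrams per unit volume, and the weights (29) tend to

$$
d\mathfrak m=\frac{y(1-y)(x_1-x_2)\,dx_1\,dx_2\,dy}{\sqrt{x_1x_2(1+x_1)(1+x_2)}\,(x_1+y)^2(x_2+y)^2},\qquad x_1>x_2>0,\quad 0<y<1 . \tag{30}
$$

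This is the measure of Verbaarschot, Weidenmüller and Zirnbauer [8].

The factors of $\chi_n$ fall into three groups, according to whether $i$ and $j$ label long rows or the column. Their limits are

$$
\frac{1+x_i+x_j'}{(1+x_i)(1+x_j')},\qquad
\left[\frac{(1+x_i)(1-y')}{1+x_i-y'}\right]^2\ \text{and its mirror image},\qquad
\left[\frac{1-y-y'}{(1-y)(1-y')}\right]^4 .
$$

The full product is

$$
\chi=\frac{(1-y-y')^4\prod_{i,j=1}^2(1+x_i+x_j')}{\prod_{i=1}^2(1+x_i-y')^2(1+x_i'-y)^2}. \tag{31}
$$

For $\Lambda$ we use Theorem 1.1 of Okounkov and Olshanski [16]. Suppose that $\lambda^+$ has rows of lengths $\theta nx_i+o(n)$ and columns of lengths $ny_i+o(n)$ which contain all but $o(n)$ of its boxes, and likewise for $\lambda^-$. Then, uniformly for $|u_j|=1$,

$$
\Phi_\lambda(u_1,\dots,u_N,1,\dots,1)\to\prod_j\phi(u_j)\,\phi'(\bar u_j),\qquad
\phi(u)=\prod_i\frac{1+y_i(u-1)}{[1+x_i(1-u)]^\theta},
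$$

where $\phi'$ is built from the primed variables. By Eq. (10), $\Lambda(\lambda,\ast)/d_\ast$ therefore tends to an average over $\mathcal C_N$,

$$
\mathcal K=\big\langle\Phi_\ast(S)\,\Psi(S)\,\overline{\Psi'(S)}\big\rangle,\qquad
\Psi(S)=\frac{\det(1-y+yS)}{\prod_{i=1}^2\det(1+x_i-x_iS)^{1/2}} . \tag{32}
$$

The square roots are principal values, taken eigenvalue by eigenvalue. Finally, the exponent in Eq. (8) tends to $i\omega(\tau-\tau')-t(Y+Y')$, where now

$$
\tau=\tfrac12(x_1+x_2)+y,\qquad Y=\tfrac12x_1(1+x_1)+\tfrac12x_2(1+x_2)+y(1-y).
$$

The measure (30) is not integrable at the origin, so we must show that small diagrams leave no extra contribution. The polynomial $\Phi_\lambda(u_1,\dots,u_n)$ is symmetric, and its coefficients are nonnegative and sum to one. In each monomial the positive exponents add up to at most $|\lambda^+|$, the number of boxes of $\lambda^+$. Hence the coefficient of $u$ in $\Phi_\lambda(u,1,\dots,1)$ is at most $|\lambda^+|/n$.

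By Eq. (10), the same coefficient is at least $\Lambda(\lambda,\ast)(N+1)/[N(N+2)]$. The coefficient of $u^{-1}$ gives the analogous bound with $\lambda^-$. Together with $\Lambda\le1$ these imply

$$
\Lambda(\lambda,\ast)\le C_N\,\big(|\lambda^+|/n\big)^{1/4}\big(|\lambda^-|/n\big)^{1/4}. \tag{33}
$$

From Eq. (29),

$$
n^3M_n(\nu)\,(|\nu|/n)^{1/4}\le C\,x_2^{-1/2}(x_2+y)^{-1}(x_1+y)^{-5/4}.
$$

The right side decreases in each variable and is integrable over $x_1,x_2>0$, $0<y<1$. Single rows contribute at most a constant times $\sum_rr^{-3/2}(r/n)^{1/4}$, which tends to zero. Dominated convergence therefore applies, and

$$
\boxed{\;(T,T')=\frac{N_1N_2(N_1+1)(N_2+1)(N+1)^2}{8N(N+3)}\int_{y+y'<1}d\mathfrak m\,d\mathfrak m'\;\chi\,\mathcal K\;e^{\,i\omega(\tau-\tau')-t(Y+Y')}\;} \tag{34}
$$

This is the exact TRS correlator. For single-mode leads, the average (32) is an integral over two eigenphases with density $|u_1-u_2|/16\pi$.

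Two limits can be extracted explicitly. Near the origin $d\mathfrak m$ reduces to a scale invariant measure $d\mathfrak m_0$, obtained by dropping the factors $1-y$ and $1+x_i$. It satisfies

$$
\int d\mathfrak m_0\,f(\tau)=2\int_0^\infty f(\tau)\,\frac{d\tau}{\tau}. \tag{35}
$$

The constant is the integral over $x_1>x_2$ at $y=1$. With $x_i=\tan^2\vartheta_i$ it becomes $4\int_{\vartheta_1>\vartheta_2}(\sin^2\vartheta_1-\sin^2\vartheta_2)\,d\vartheta_1d\vartheta_2=2$.

Since $\Psi$ is holomorphic in $S$ and $\langle\Phi_\ast\rangle=0$, invariance under $S\to e^{i\alpha}S$ gives $\langle\Phi_\ast\Psi\rangle=0$. Thus $\mathcal K=\langle\Phi_\ast(\Psi-1)(\overline{\Psi'}-1)\rangle$. Moreover $|\Psi-1|\le2\min(1,N\tau)$, and $\Psi-1=\tau\operatorname{Tr}(S-1)+O(\tau^2)$. For small $\tau$ and $\tau'$ we obtain

$$
\mathcal K\simeq\tau\tau'\,\big\langle\Phi_\ast|\operatorname{Tr}S|^2\big\rangle=\frac{4(N+2)}{N(N+1)(N+3)}\,\tau\tau' . \tag{36}
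$$

*Large $\delta X$.* Take $\omega=0$ and $t\to\infty$. The regions $y>\frac12$ and $y'>\frac12$ contribute $O(t^{-4})$. Elsewhere $Y\ge\tau/2$ and $Y'\ge\tau'/2$, so we may rescale all variables by $1/t$ and use dominated convergence. Equations (35) and (36) give

$$
\rho\simeq\frac{(N+1)^3(N+2)}{N^3(N+3)}\left(\frac{X_c}{\delta X}\right)^4 . \tag{37}
$$

With $X_c$ fixed by Eq. (7), the normalized tail for single-mode leads is $27/10$ times that of Eq. (2). The corresponding BTRS factor, from Eq. (27), is $4/3$.

*Many channels.* Rescale all variables by $1/N$. The moments of $\operatorname{Tr}S$ and $\operatorname{Tr}S^2$ stay bounded as $N\to\infty$ [21]. Hence $\Psi(S)/\Psi(0)=1+\tau\operatorname{Tr}S/N+O(N^{-2})$ in every $L^p$ norm, and $\Psi(0)\to e^{-\tau}$. It follows that $N^4\mathcal K\to4\tau\tau'e^{-\tau-\tau'}$.

The probability density that defines $\rho$ then converges pointwise to $\frac14\tau\tau'e^{-\tau-\tau'}d\mathfrak m_0\,d\mathfrak m_0'$, which is normalized by Eq. (35). By Scheffé's lemma, $\rho\to|1+t/N-i\omega/N|^{-2}$. This is the TRS prediction of Ref. [1].

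## IV. Concluding remarks

For ideal leads, all cross section correlations share one line shape $\rho(\omega,t)$, which depends only on $N$ and $\beta$. We have calculated it exactly in both symmetry classes. At large $N$ it reduces to the squared modulus of the normalized amplitude correlator, which is why the diagonal approximation with unitarity succeeds. Equation (23) shows what is missing at finite $N$ in the BTRS case: a single term, set by the correlation of the total scattering phase.

The results are derived for the model (5)–(6). Applying them to a particular billiard, or to the Gaussian Hamiltonian ensembles of Ref. [13], relies on the usual universality hypothesis, which we have not proved. Tunnel barriers and the crossover between the two symmetry classes are not covered. We have also not reduced the TRS integral (34) to a product form like Eq. (3).
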